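# Phase transitions on the Toeplitz algebras of affine monoids over arbitrary orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the KMS states at every inverse temperature, and the ground states, of the Toeplitz algebra of the $ax+b$ monoid of any order in any semisimple $\mathbb Q$-algebra. Congruence conditions are allowed. This contains the classifications of KMS states due to Laca–Raeburn, Cuntz–Deninger–Laca and Bruce. For noncommutative orders the set of inverse temperatures has gaps, which depend on the local Schur indices. At exceptional values $1<\beta<2$ several type III$_1$ phases can coexist, and we count them exactly.

## 1. Introduction

### Known results

Laca and Raeburn [LR, Theorem 7.1] proved that $\mathcal T(\mathbb N\rtimes\mathbb N^\times)$ has no KMS$_\beta$ state for $\beta<1$ and exactly one for $1\le\beta\le2$. For $\beta>2$ the KMS$_\beta$ states are parametrised by the probability measures on the circle. Laca and Neshveyev [LN] showed that the states with $1\le\beta\le 2$ have type III$_1$.

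Cuntz, Deninger and Laca [CDL] extended the classification to rings of integers of number fields; see also [N1]. The most general result of this kind that I know is Bruce's [B, Theorem 3.2], for congruence monoids acting on rings of integers. In all these cases the set of inverse temperatures is $[1,\infty)$, with uniqueness on $[1,2]$.

Those proofs use commutativity and unique factorisation of ideals. For nonmaximal orders in number fields even Li's independence condition fails [LS]. We remove both commutativity and maximality.

### Setting

Let $A=\prod_iA_i$ be a finite-dimensional semisimple $\mathbb Q$-algebra, where $A_i$ is central simple of degree $d_i$ over a number field $K_i$. Let $R\subset A$ be any order. A *prime* is a maximal ideal $\mathfrak p$ of the centre of $R$. The completion $R_\mathfrak p$ is an order in
$$A_\mathfrak p=\prod_{v\mid\mathfrak p}M_{n_v}(D_v),$$
where $v$ runs over the places of the fields $K_i$ above $\mathfrak p$, and the $D_v$ are division algebras.

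Fix a finite set $\mathfrak m$ of primes and an open subgroup $\Gamma\subset (A\otimes\mathbb R)^*\times\prod_{\mathfrak p\in\mathfrak m}R_\mathfrak p^*$. Put
$$H=A^*\cap\Gamma,\qquad S=H\cap R,\qquad P=R\rtimes S .$$
The basic case is $\mathfrak m=\emptyset$ and $H=A^*$, when $S$ consists of all non-zero-divisors of $R$.

Let $\mathcal T$ be the C\*-algebra generated by the left regular isometries $w_{(b,a)}$ on $\ell^2(P)$. It carries the dynamics
$$\sigma_u(w_{(b,a)})=N(a)^{iu}w_{(b,a)},\qquad N(a)=[R:aR].$$
KMS, KMS$_\infty$ and ground states are defined as in [LR]. The answer involves three invariants.

**The set $W$.** Put
$$W=\bigcap_{\mathfrak p\notin\mathfrak m}\ \bigcap_{v\mid \mathfrak p}\Big(\Big\{0,\tfrac1{n_v},\dots,\tfrac{n_v-1}{n_v}\Big\}\cup\Big(\tfrac{n_v-1}{n_v},\infty\Big)\Big).$$

**The number $h(t)$.** A left ideal $\mathfrak a\subset R_\mathfrak p$ is *saturated* if $\mathfrak a=R_\mathfrak p\cap\mathbb Q\mathfrak a$. It has *rank* $(k_v)$ if $\mathbb Q\mathfrak a\cong\prod_vM_{n_v\times k_v}(D_v)$. For $t\in W$, let $h_\mathfrak p(t)$ be the number of $R_\mathfrak p$-module isomorphism classes of saturated left ideals of rank $k_v=\min(n_v,\lceil n_vt\rceil)$.

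This number is finite by Lemma 4. It equals $1$ when $R_\mathfrak p$ is maximal, since lattices over a local maximal order are determined by their rational span. Put $h(t)=\prod_{\mathfrak p\notin\mathfrak m}h_\mathfrak p(t)$.

**The class set.** Consider the right ideals $I\subset R$ of finite index such that every $I_\mathfrak p$ is principal and $I_\mathfrak p=R_\mathfrak p$ for $\mathfrak p\in\mathfrak m$. Modulo left multiplication by $H$, they form a finite set $\mathrm{Cl}$. For $\gamma\in\mathrm{Cl}$, let $N_\gamma$ be the least index of an ideal in $\gamma$, and let $k_\gamma$ be the number of ideals attaining it. Choose $I_\gamma\in\gamma$ and put
$$G_\gamma=I_\gamma\rtimes\{a\in H:aI_\gamma=I_\gamma\}.$$

### Main theorem

**Theorem.**

1. *A KMS$_\beta$ state of $(\mathcal T,\sigma)$ exists if and only if $\beta-1\in W$.*
2. *If $\beta\le2$ and $\beta-1\in W$, there are exactly $h(\beta-1)$ extremal KMS$_\beta$ states. Each factors through the diagonal conditional expectation and has type III$_1$.*
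3. *For $2<\beta\le\infty$, the KMS$_\beta$ simplex is affinely isomorphic to the simplex of tracial states of $\bigoplus_{\gamma\in\mathrm{Cl}}C_r^*(G_\gamma)$.*
4. *The set of ground states is affinely isomorphic to the state space of $\bigoplus_{\gamma\in\mathrm{Cl}}M_{k_\gamma N_\gamma}(C_r^*(G_\gamma))$.*

When $R$ is the ring of integers of a number field, this is Bruce's theorem. The case $R=\mathbb Z$, $S=\mathbb N^\times$ gives the Laca–Raeburn classification of KMS states, because those states factor through the quotient $\mathcal T(\mathbb Z\rtimes\mathbb N^\times)$; see [LR, Lemma 10.4] and [LN]. To my knowledge, the classification is new for nonmaximal orders and for noncommutative orders. As in [CDL, B], the traces in part 3 are not themselves classified.

### Examples

**(a) Commutative orders.** Here $W=[0,\infty)$ and $h=1$. So there is a unique KMS$_\beta$ state for each $\beta\in[1,2]$, for every order in a product of number fields.

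**(b) Integer matrices.** For $R=M_d(\mathbb Z)$ the set of inverse temperatures is
$$\{1,\ 1+\tfrac1d,\ \dots,\ 2-\tfrac1d\}\cup(2-\tfrac1d,\infty),$$
and the state is unique at each of these values in $[1,2]$.

**(c) Schur indices.** Let $\mathfrak m=\emptyset$ and $A=M_2(\mathbb H)$, where $\mathbb H$ is the algebra of rational Hamilton quaternions. Then $n_2=2$, and $n_p=4$ for odd $p$. The set of inverse temperatures is $\{1,\frac32\}\cup[\frac74,\infty)$. The value $\frac54$, which occurs for $M_4(\mathbb Z)$, is missing.

**(d) Coexisting phases.** Let $\mathfrak m=\emptyset$ and $R=\left(\begin{smallmatrix}\mathbb Z&\mathbb Z\\ M\mathbb Z&\mathbb Z\end{smallmatrix}\right)$. There is one KMS$_\beta$ state at $\beta=1$, none for $1<\beta<\frac32$, and one for $\frac32<\beta\le2$. *At $\beta=\frac32$ the number of extremal states is the number of divisors of $M$.*

Indeed, suppose $p^n\,\|\,M$. Up to scalars, the $R_p$-stable lattices in $\mathbb Q_p^2$ are $\mathbb Z_p\oplus p^j\mathbb Z_p$ for $0\le j\le n$, and these are pairwise nonisomorphic. The $j$th is isomorphic to the saturated ideal of matrices in $R_p$ whose first column is $p^{n-j}$ times the second. Hence $h_p(\frac12)=n+1$.

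### Related work and method

The exceptional set in (b) also arises for the $\mathrm{GL}_d$ Connes–Marcolli system, where Shen [Sh] constructs states at the exceptional points. Temperature gaps occur for braid monoids [GLL]. Nonuniqueness at high temperature occurs for the opposite monoid $\mathbb N^\times\ltimes\mathbb Z$ [LSc]. These are different systems.

Our reduction to measures follows [LN, N1], and the treatment of ground states follows [LLN2]. Conditioning on finitely many primes is the method of [LR, §10], which builds on work of Neshveyev. Hecke operators were used to prove uniqueness in [LLN1], and pairs of primes were used to compute types in [N2, B]. The main new steps are the local classification in §3 and the rigidity statement in Proposition 7.

## 2. Reduction to measures

Let $\hat R=\prod_{\mathfrak p\notin\mathfrak m}R_\mathfrak p$ and $\hat A=\mathbb Q\otimes\hat R$. Let $J=\hat A^*$, with the idele topology, and $U=\hat R^*$. Extend $N$ to $J$ by declaring that left multiplication by $g$ scales Haar measure on $\hat A$ by $N(g)^{-1}$. Put
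$$V=\{b\in A:b\in R_\mathfrak p\text{ for all }\mathfrak p\in\mathfrak m\},\qquad G=V\rtimes H,\qquad N(b,a)=N(a).$$
Then $P=G\cap(\hat R\times\hat R)$. From now on, primes are outside $\mathfrak m$ unless stated otherwise.

**Lemma 1.** *The sets $H$ and $V$ are dense in $\hat A$, and $G=P^{-1}P$.*

*Proof.* Given $x\in\hat R$, approximate $(x,1)\in\hat R\times\prod_{\mathfrak p\in\mathfrak m}R_\mathfrak p$ by an element of $R$. Adding a large, highly divisible positive integer preserves the approximation and moves the element into the identity component of $(A\otimes\mathbb R)^*$. Thus $S$ is dense in $\hat R$.

For each $n\geq1$ we can therefore choose $c\in S\cap n\hat R$. The closure of $c^{-1}S\subset H\subset V$ contains $n^{-1}\hat R$, which proves density. Also $(0,c)g\in P$ for every $g\in G$ whose coordinates lie in $n^{-1}\hat R$. ∎

For $x\in\hat A$ define
$$\Lambda(x)=\{a\in\hat A:ax\in\hat R\},\qquad I(x)=\{y\in\hat A:\Lambda(x)y\subset\hat R\}.$$
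Then $I(x)$ is a compact right $\hat R$-module containing $x$, and $\Lambda(x)=\{a:aI(x)\subset\hat R\}$. Moreover $I(1)=\hat R$, and $I(gx)=gI(x)$ for $g\in J$. Put
$$X=\{I(x):x\in\hat A\},\qquad Y=\{y+I:y\in\hat A,\ I\in X\},$$
with the quotient topologies from $\hat A$ and $\hat A^2$. Let $X^0\subset X$ and $\Omega\subset Y$ consist of the modules and cosets contained in $\hat R$.

**Lemma 2.** *The spaces $X$ and $Y$ are locally compact, second countable and totally disconnected, and the quotient maps are proper. If $\mathcal G$ is the reduction of $G\ltimes Y$ to the compact open set $\Omega$, then $\mathcal T\cong C^*_r(\mathcal G)$, with $w_p$ corresponding to $1_{\{p\}\times\Omega}$.*

*Proof.* Let $\mathcal D\subset C_0(\hat A^2)$ be generated by the indicators of the compact open sets
$$\{(y,x):b+ay\in\hat R,\ ax\in\hat R\},\qquad (b,a)\in G .$$
These sets cover $\hat A^2$. The defining condition says that $b+a(y+I(x))\subset\hat R$.

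For fixed $(y,x)$, the set of all $(b,a)\in\hat A^2$ satisfying the condition is clopen. It is therefore determined by its intersection with the dense set $G$. Its second projection is $\Lambda(x)$, and taking $b=-ay$ shows that it determines $y$ modulo $I(x)$. So $Y$ is the spectrum of $\mathcal D$. Likewise, $X$ is the spectrum of the algebra generated by the functions $1_{a\hat R}$ for $a\in H$. This proves the topological assertions.

Restriction to $G$ embeds $\mathcal D$ equivariantly in $\ell^\infty(G)$ and sends $1_\Omega$ to $1_P$. Hence $\mathcal D\rtimes_rG$ acts faithfully on $\ell^2(G)$. Put $w_g=1_P\lambda_g1_P$. As in [Li], the corner $C_r^*(\mathcal G)=1_P(\mathcal D\rtimes_rG)1_P$ is generated by the $w_g$, because $w_gw_g^*=1_{P\cap gP}$. Finally, $w_{p^{-1}p'}=w_p^*w_{p'}$ for $p,p'\in P$, so the corner is $\mathcal T$ by Lemma 1. ∎

The groups $J$ and $\hat A\rtimes J$ act continuously on $X$ and $Y$. The same definitions inside $A_\mathfrak p$ give spaces $X_\mathfrak p\supset X^0_\mathfrak p$, and $X$ is their restricted product.

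We use the following result of Neshveyev [N1, Theorem 1.3]. The KMS$_\beta$ states of the full algebra $C^*(\mathcal G)$ correspond bijectively to pairs $(\nu,(\tau_z))$ such that:

- $\nu$ is a probability measure on $\Omega$ with $\nu(gB)=N(g)^{-\beta}\nu(B)$ whenever $g\in G$ and $B,gB\subset\Omega$;
- $(\tau_z)$ is a measurable, conjugation-equivariant field of tracial states on the C\*-algebras of the stabilisers $G_z$, defined $\nu$-almost everywhere, with $\tau_z(g)=0$ when $N(g)\ne1$.

The state attached to such a pair is
$$\varphi(f)=\int_\Omega\sum_{g\in G_z}f(g,z)\tau_z(g)\,d\nu(z).\tag{1}$$
Every KMS state of $\mathcal T$ pulls back to a state of this form. Conversely, every such $\nu$ gives the KMS state $\nu\circ\mathcal E$ of $\mathcal T$, where $\mathcal E:\mathcal T\to C(\Omega)$ is the diagonal expectation.

Throughout, $t=\beta-1$. Call a Radon measure $\mu$ on $X$ *$H$-conformal* if $\mu(X^0)=1$ and
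$$\mu(gB)=N(g)^{-t}\mu(B)\tag{2}$$
for all $g\in H$ and all Borel sets $B$. Define *$J$-conformal* in the same way. Let $dy$ be the Haar measure on $\hat A$ giving $\hat R$ mass one.

**Lemma 3.** *Taking the image of $dy\times\mu$ under $(y,I)\mapsto y+I$ is an affine bijection from the $H$-conformal measures onto the measures $\nu$ above.*

*Proof.* Any such $\nu$ extends uniquely to a Radon measure on $Y=G\Omega$ with the same scaling. The extension is $V$-invariant, hence $\hat A$-invariant by density.

Project $\nu|_{n^{-1}\Omega}$ to $n^{-1}X^0$ and divide by the volume of $n^{-1}\hat R$, obtaining a measure $\mu_n$. Averaging over translations by $n^{-1}\hat R$ shows that $\nu|_{n^{-1}\Omega}$ is the image of $dy|_{n^{-1}\hat R}\times\mu_n$. This property determines $\mu_n$, so the $\mu_n$ patch together to a unique measure $\mu$. Since $dy$ scales by $N^{-1}$, the scaling conditions for $\nu$ and $\mu$ are equivalent. ∎

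## 3. The $J$-conformal measures

For a finite set $F$ of primes, write $R_F$, $A_F$ and $X_F$ for the products over $F$.

**Lemma 4.**

(a) *The assignment $I(x)\mapsto R_F\cap A_Fx$ induces a bijection from the $A_F^*$-orbits in $X_F$ onto the isomorphism classes of saturated left ideals of $R_F$. There are finitely many of these.*

(b) *An orbit of rank $(k_v)$ carries a nonzero Radon measure of $X_F$ satisfying (2) for all $g\in A_F^*$ if and only if, for each $v$,*
$$k_v<n_v\ \text{ and }\ t=k_v/n_v,\qquad\text{or}\qquad k_v=n_v\ \text{ and }\ t>1-1/n_v .$$
*Such a measure is unique up to a scalar.*

*Proof.* We use two facts about the semisimple ring $A_F$. Every left ideal is generated by an idempotent. Any two generators of a left ideal differ by left multiplication by a unit.

(a) The map $a\mapsto ax$ sends $\Lambda(x)$ onto $R_F\cap A_Fx$. Its kernel, the left annihilator of $x$, is $\bigcap_{n\ge1}n\Lambda(x)$. So the isomorphism class of $R_F\cap A_Fx$ depends only on $I(x)$. It is constant on orbits, and every saturated ideal occurs.

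Conversely, an isomorphism $R_F\cap A_Fx\to R_F\cap A_Fx'$ extends to an isomorphism $A_Fx\to A_Fx'$. The image $x''$ of $x$ generates $A_Fx'$ and satisfies $\Lambda(x'')=\Lambda(x)$. Thus $x''=gx'$ for a unit $g$, and $I(x)=gI(x')$.

The left ideals of $A_F$ of a given rank form a product of Grassmannians. This is a compact homogeneous space for right multiplication by $A_F^*$, so the open subgroup $R_F^*$ has finitely many orbits on it. Ideals in the same $R_F^*$-orbit have isomorphic intersections with $R_F$. This proves finiteness.

(b) The orbit contains $I(e)$ for some idempotent $e$. The set $O=A_F^*e$ of generators of $A_Fe$ is open and conull in $A_Fe\cong\prod_v M_{n_v\times k_v}(D_v)$.

By properness, the set $C=\{z\in A_Fe:I(z)=I(e)\}$ is compact. Each $z\in C$ has the same left annihilator as $e$, so it is a unit of $eA_Fe$. For units $z,z'$ of $eA_Fe$ we have $I(zz')=(z+1-e)I(z')$, so $C$ is a group.

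The fibres of the map $z\mapsto I(z)$ on $O$ are the right $C$-orbits. Hence measures on our orbit correspond equivariantly to $C$-invariant measures on $O$. By properness, Radon measures of $X_F$ correspond to Radon measures of $A_Fe$.

Additive Haar measure $dz$ on $A_Fe$ scales by $\prod_vN(g_v)^{-k_v/n_v}$. All nonzero quasi-invariant Radon measures on a homogeneous space are equivalent. So a measure on $O$ satisfying (2) has the form $\rho(z)\,dz$, with
$$\rho(ge)=\mathrm{const}\cdot\prod_vN(g_v)^{k_v/n_v-t}.$$
If $k_v<n_v$, the $v$th factor of the stabiliser of $e$ contains an element with $N\ne1$. Thus $\rho$ is well defined exactly when $t=k_v/n_v$ for all such $v$. In that case
$$\rho(z)=\mathrm{const}\cdot\prod_{v:\,k_v=n_v}N(z_v)^{1-t},$$
which is $C$-invariant because $C$ is compact.

It remains to decide when $\rho$ is locally integrable on $A_Fe$. Let $\mathcal O$ be the maximal order of $D_v$, let $Q$ be the cardinality of its residue field, and let $n=n_v$. Decompose into right $\mathrm{GL}_n(\mathcal O)$-cosets and count them by Hermite normal form. This gives
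$$\int_{M_n(\mathcal O)}N(z)^{1-t}dz=\operatorname{vol}(\mathrm{GL}_n(\mathcal O))\prod_{j=0}^{n-1}\sum_{a\ge0}Q^{a(j-nt)},$$
which is finite exactly when $nt>n-1$. ∎

**Proposition 5.** *$J$-conformal measures exist if and only if $t\in W$. They then form a simplex with $h(t)$ extreme points, each of which is a product measure $\bigotimes_\mathfrak p\mu_\mathfrak p$.*

*Proof.* If $t\in W$, Lemma 4 gives $h_\mathfrak p(t)$ mutually singular measures on $X_\mathfrak p$, normalised to give $X^0_\mathfrak p$ mass one. Their products are $J$-conformal.

Conversely, let $\mu$ be $J$-conformal. Restrict it to $X_F\times\prod_{\mathfrak p\notin F}X^0_\mathfrak p$ and project to $X_F$. Lemma 4, applied for every $F$, shows that $t\in W$. It also shows that each projection is a unique convex combination of products of the local measures. Once $F$ contains all primes with $h_\mathfrak p(t)>1$, the coefficients do not depend on $F$. ∎

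Call $\mathfrak p$ *good* if $R_\mathfrak p\cong M_d(\mathcal O_v)$, where $\mathcal O_v$ is the ring of integers of a completion of some $K_i$ and $d=d_i$. Almost all primes are good. We regard a good prime as a prime of $K_i$, with norm $q$ and uniformiser $\varpi$.

For $0\le j\le d$, choose a set $\Delta_{\mathfrak p,j}$ of representatives for
$$R_\mathfrak p^*\operatorname{diag}(\varpi1_j,1_{d-j})R_\mathfrak p^*/R_\mathfrak p^* .$$
Its elements $k$ have $N(k)=q^{dj}$. They correspond to the subspaces of codimension $j$ in $\mathbb F_q^d$.

If $x\in R_\mathfrak p$ has corank $c$ modulo $\varpi$, then $x\in kR_\mathfrak p$ for exactly $\binom cj_q$ of these $k$. Recall the $q$-binomial theorem:
$$\sum_j(-1)^jq^{\binom j2}\binom cj_qz^j=\prod_{l=0}^{c-1}(1-q^lz).$$
Taking $z=1$ gives the following identity of functions on $X_\mathfrak p$:
$$1_{\{R_\mathfrak p\}}=\sum_{j=0}^d(-1)^jq^{\binom j2}\sum_{k\in\Delta_{\mathfrak p,j}}1_{kX_\mathfrak p^0}.\tag{3}$$
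Consequently, with $s=dt$,
$$\kappa_\mathfrak p:=\mu_\mathfrak p(\{R_\mathfrak p\})=\prod_{l=0}^{d-1}(1-q^{l-s}).$$
For $t\in W$, either $s\in\{0,\dots,d-1\}$ and $\kappa_\mathfrak p=0$, or $s>d-1$. It follows that
$$\kappa_\mathfrak p\le1-1/q\quad\text{if }t\le1,\qquad\qquad\sum_{\mathfrak p\ \mathrm{good}}(1-\kappa_\mathfrak p)<\infty\quad\text{if }t>1.\tag{4}$$

## 4. From $H$ to $J$

By weak approximation, $H\backslash J=A^*\backslash A_{\mathbb A}^*/\Gamma$, where $A_{\mathbb A}^*$ is the full idele group of $A$. We use the following classical results.

- **Finiteness** [PR, Chapter 5]. The set $H\backslash J/U'$ is finite for every compact open subgroup $U'$ of $J$. Modulo the identity component of the archimedean centre, $A^*\backslash A^*_{\mathbb A}$ has finite invariant volume. Integration therefore gives a faithful, right-$J$-invariant mean $\langle\cdot\rangle$ on the functions on $H\backslash J$ that are fixed by some such $U'$.
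- **Strong approximation** [PR, Theorem 7.12]. Unless $A_i$ is a totally definite quaternion algebra, its elements of reduced norm one are dense in the finite ideles of reduced norm one.
- **Hecke bounds** [JL, GJ]. An infinite-dimensional unitary automorphic representation of the multiplicative group of a quaternion division algebra transfers to a cuspidal representation of $\mathrm{GL}_2$. Its Satake parameters at unramified primes have modulus at most $q^{1/4}$.

Let $F$ be a finite set containing all primes that are not good. Let $U'=U'_F\times\prod_{\mathfrak p\notin F}R_\mathfrak p^*$ be a compact open subgroup of $J$. For $\mathfrak p\notin F$, define operators on functions on $H\backslash J/U'$ by
$$(T_{\mathfrak p,j}\xi)(g)=\sum_{k\in\Delta_{\mathfrak p,j}}\xi(gk).$$

**Lemma 6.** *There is an orthonormal basis of common eigenfunctions that contains the constant $1$. For every other basis element $\xi$, there is an index $i$ such that one of the following holds for almost all primes $\mathfrak p$ of $K_i$:*

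(i) *$T_{\mathfrak p,j}\xi=\chi(\mathfrak p)^j\binom dj_q\xi$ for all $j$, where $\chi$ is a nontrivial ray class character of $K_i$;*

(ii) *$d_i=2$, $T_{\mathfrak p,1}\xi=a_\mathfrak p\xi$ and $T_{\mathfrak p,2}\xi=\omega_\mathfrak p\xi$, where $|a_\mathfrak p|\le2q^{3/4}$ and $|\omega_\mathfrak p|=1$.*

*Proof.* The spherical Hecke algebras are commutative and closed under adjoints, so the basis exists. To identify the eigenvalues, we may enlarge the function space by shrinking $\Gamma\times U'_F$ to a product of open subgroups, one for each $A_i$. The space is then a tensor product over $i$, so we may assume that $A$ is simple.

Suppose $A$ is not a totally definite quaternion algebra. The archimedean norm-one group is connected, so it lies in $\Gamma$. Strong approximation then shows that all our functions factor through the reduced norm. They are spanned by functions $\chi\circ\mathrm{nrd}$, with $\chi$ a Hecke character of finite order. This gives (i).

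In the remaining case, the orthogonal complement of the functions $\chi\circ\mathrm{nrd}$ is spanned by vectors in infinite-dimensional automorphic representations. For these, $a_\mathfrak p$ is $q^{1/2}$ times the sum of the two Satake parameters, and $T_{\mathfrak p,2}$ is unitary. This gives (ii). ∎

**Proposition 7.** *Let $\mu$ be $H$-conformal. Then $t\in W$, and:*

(a) *if $t>1$, then $\mu$ is concentrated on the countable set $\{g\hat R:g\in J\}$;*

(b) *if $t\le1$, then $\mu$ is $J$-conformal;*

(c) *if $t\le1$ and $\mu$ is extremal, then the action $a(I,r)=(aI,r+\log N(a))$ of $H$ on $(X\times\mathbb R,\mu\times dr)$ is ergodic.*

*Proof.* **Step 1: averaging.** For a locally constant, compactly supported function $f$ on $X$, put
$$\Phi^0_f(g)=N(g)^t\int f(g^{-1}I)\,d\mu(I),\qquad g\in J .$$
This function is left $H$-invariant, and it is right invariant under a compact open subgroup. The positive functional $\bar\mu(f)=\langle\Phi_f^0\rangle$ defines a nonzero Radon measure. By invariance of the mean, $\bar\mu$ satisfies (2) for all $g\in J$. Proposition 5 now gives $t\in W$.

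Since $H\backslash J/U$ is finite, there is a constant $c$ with $\mu(f)=\Phi_f^0(1)\le c\,\bar\mu(f)$ for all $U$-invariant $f\ge0$. So the $U$-average of $\mu$ is at most $c\bar\mu$.

If $t>1$, all the local measures have full rank. By (4) and Borel–Cantelli, $\bar\mu$ is concentrated on the $U$-invariant set $\{g\hat R:g\in J\}$. This proves (a).

**Step 2: the basic estimate.** From now on $t\le1$. Let $\Theta:X\times\mathbb R\to[0,1]$ be measurable, $H$-invariant, and $1$-Lipschitz in $r$. For $f\ge0$ as above, put
$$\Phi_f(g,r)=N(g)^t\int f(g^{-1}I)\,\Theta(I,r+\log N(g))\,d\mu(I).$$
We claim that *$\Phi_f$ is constant on $J\times\mathbb R$.*

The function $\Phi_f$ is left $H$-invariant in $g$. For $k\in J$ and $(kf)(I)=f(k^{-1}I)$, we have
$$\Phi_{kf}(g,r)=N(k)^{-t}\,\Phi_f(gk,r-\log N(k)).\tag{5}$$
Choose $F$ and $U'$ as before Lemma 6, such that $f$ is $U'$-invariant and has the form $f_F\otimes\bigotimes_{\mathfrak p\notin F}1_{X^0_\mathfrak p}$. For a finite set $E$ of primes outside $F$, let $f^E$ be $f$ times the indicator of $\{I:I_\mathfrak p=R_\mathfrak p\text{ for all }\mathfrak p\in E\}$.

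Fix a basis element $\xi$ from Lemma 6, and put
$$\psi_E(r)=\langle\Phi_{f^E}(\cdot,r)\,\bar\xi\,\rangle,\qquad\psi=\psi_\emptyset .$$
Let $L_\mathfrak p$ be translation by $d\log q$, an invertible isometry of $C_b(\mathbb R)$. By (3) and (5),
$$\psi_E=\Big(\prod_{\mathfrak p\in E}D_\mathfrak p\Big)\psi,$$
where each $D_\mathfrak p$ is a polynomial in $L_\mathfrak p$. In cases (i) and (ii) of Lemma 6 it is, respectively,
$$D_\mathfrak p=\prod_{l=0}^{d-1}\big(1-\chi(\mathfrak p)q^{l-s}L_\mathfrak p\big),\qquad\quad D_\mathfrak p=1-a_\mathfrak pq^{-s}L_\mathfrak p+\omega_\mathfrak pq^{1-2s}L_\mathfrak p^2 .$$
For $\xi=1$, the first formula holds with $\chi=1$ and any $i$. Below we use only primes of the relevant field $K_i$ at which these formulas hold.

We have $\langle\Phi^0_{f^E}\rangle=\bar\mu(f)\prod_{\mathfrak p\in E}\kappa_\mathfrak p$. Hence, with $C_0=\|\xi\|_\infty\bar\mu(f)$,
$$\|\psi_E\|_\infty\le C_0\prod_{\mathfrak p\in E}\kappa_\mathfrak p,\qquad\operatorname{Lip}(\psi_E)\le C_0\prod_{\mathfrak p\in E}\kappa_\mathfrak p.\tag{6}$$
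To prove the claim, we must show that $\psi$ is constant, and that it is zero when $\xi\ne1$.

**Step 3: case (ii).** Here $s=0$ or $1\le s\le2$.

If $s=0$, the last term of $D_\mathfrak p$ dominates the others for large $q$, so $D_\mathfrak p$ is invertible. Since $\kappa_\mathfrak p=0$, (6) gives $\psi=0$.

If $1\le s\le2$, put $\varepsilon=q^{1-s}\in[1/q,1]$. Then $\kappa_\mathfrak p\le1-\varepsilon$, and $\|D_\mathfrak p-1\|\le\varepsilon/2$ for large $q$. Hence
$$\kappa_\mathfrak p\|D_\mathfrak p^{-1}\|\le\frac{1-\varepsilon}{1-\varepsilon/2}\le1-\frac1{2q}.$$
Since $\sum_\mathfrak p1/q=\infty$, (6) again gives $\psi=0$.

**Step 4: a character $\chi$, with $s\in\{0,\dots,d-1\}$.** By (6), $D_\mathfrak p\psi=0$. The factors of $D_\mathfrak p$ with $l\ne s$ are invertible, so $\psi=\chi(\mathfrak p)L_\mathfrak p\psi$.

Choose two primes with $\chi(\mathfrak p)=1$ and different residue characteristics. They give incommensurable periods of the continuous function $\psi$, so $\psi$ is constant. If $\chi\ne1$, a prime with $\chi(\mathfrak p)\ne1$ then gives $\psi=0$.

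**Step 5: a character $\chi$, with $d-1<s\le d$.** List the primes with $\chi(\mathfrak p)=1$ as $\mathfrak p_1,\mathfrak p_2,\dots$, in order of increasing norm $q_n$. By the prime ideal theorem for ray classes, $q_n\sim c\,n\log n$ for some $c>0$.

For these primes, expansion in geometric series shows that $\kappa_\mathfrak pD_\mathfrak p^{-1}$ is convolution with a probability measure $m_\mathfrak p$ on $\mathbb R$. For large $q$, this measure has mass at least $\frac12$ at $0$ and at least $\frac1{2q}$ at $d\log q$. By (6), for every finite set $E$ of these primes,
$$\psi=m_E*\tilde\psi_E,\qquad\|\tilde\psi_E\|_\infty\le C_0,\qquad\operatorname{Lip}(\tilde\psi_E)\le C_0,\tag{7}$$
where $m_E$ is the convolution of the $m_\mathfrak p$ for $\mathfrak p\in E$, and $\tilde\psi_E=\psi_E/\prod_{\mathfrak p\in E}\kappa_\mathfrak p$.

Fix $\ell\in\{2,3\}$ and put $\theta=d\log\ell$. Write $b(x)=\frac12(\delta_0+\delta_x)$. The pairs $\{\mathfrak p_n,\mathfrak p_{\ell n}\}$ with $\ell\nmid n$ are disjoint. For large $n$,
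$$m_{\mathfrak p_n}*m_{\mathfrak p_{\ell n}}=\varepsilon_n\,\delta_{d\log q_n}*b(\theta_n)+(1-\varepsilon_n)m_n' ,$$
where $m_n'$ is a probability measure and
$$\varepsilon_n=\frac1{2q_{\ell n}},\qquad\sum_{\ell\nmid n}\varepsilon_n=\infty,\qquad\theta_n=d\log\frac{q_{\ell n}}{q_n}\to\theta .$$

Fix $k\ge1$ and $\eta>0$. Let $E$ be a finite union of such pairs with $|\theta_n-\theta|<\eta$, and expand $m_E$ as a convex combination. If enough pairs are used, the terms with fewer than $k$ factors $b(\theta_n)$ have total weight less than $\eta$.

In each remaining term, replace $k$ of these factors by $b(\theta)$. This changes its convolution with $\tilde\psi_E$ by at most $C_0k\eta$. The binomial distribution satisfies $\|\delta_\theta*b(\theta)^{*k}-b(\theta)^{*k}\|=O(k^{-1/2})$ in total variation. So (7) gives
$$\|\delta_\theta*\psi-\psi\|_\infty\le C_0\big(2\eta+2k\eta+O(k^{-1/2})\big).$$
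Let $\eta\to0$ and then $k\to\infty$. We find that $\psi$ has periods $d\log2$ and $d\log3$, so it is constant.

If $\chi\neq1$, the primes with $\operatorname{Re}\chi(\mathfrak p)\le0$ have positive density. For such primes, $D_\mathfrak p$ multiplies constants by a number of modulus at least one. For any finite set $E$ of them, (4) and (6) give $|\psi|\le C_0\prod_{\mathfrak p\in E}(1-1/q)$. Thus $\psi=0$, and the claim is proved.

**Step 6: conclusion.** Taking $\Theta=1$ gives (b).

For general $\Theta$, the claim at $g=1$ shows that the measure $\Theta(\cdot,r)\mu$ does not depend on $r$. This measure therefore satisfies (2) for $H$, and it is dominated by $\mu$. If $\mu$ is extremal, $\Theta$ must be constant.

Now take any invariant measurable function from $X\times\mathbb R$ to $[0,1]$, and convolve it in $r$ with a smooth approximate identity. Each convolution is a multiple of a function $\Theta$ as above, so it is constant. The original function is then constant almost everywhere. This proves (c). ∎

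## 5. Proof of parts 1 and 2

Part 1 follows from Lemma 3 and Propositions 5 and 7.

Now let $t\in W$ with $t\le1$. The same results show that the measures $\nu$ form a simplex with $h(t)$ extreme points. Let $\nu$ be an extreme point, coming from $\mu=\bigotimes\mu_\mathfrak p$.

**The action of $G$ on $(Y,\nu)$ is essentially free.** Since $Y=G\Omega$, it suffices to show that each $(b,a)\ne(0,1)$ has a null set of fixed points in $\Omega$. A $\nu$-random point of $\Omega$ has the form $y+I$, where all the coordinates $y_\mathfrak p$ and $I_\mathfrak p$ are independent. If this point is fixed, then
$$(a-1)y_\mathfrak p+b\in I_\mathfrak p\quad\text{for all }\mathfrak p.\tag{8}$$

Choose $i$ with $(b_i,a_i)\ne(0,1)$. For almost all primes $\mathfrak p$ of $K_i$, the pair $(b,a-1)$ is integral and nonzero modulo $\varpi$. The reduction of $(a-1)y_\mathfrak p+b$ is then uniformly distributed on an affine subspace of $M_d(\mathbb F_q)$ other than $\{0\}$. So it is nonzero with probability at least $\frac12$.

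The reduction of the right ideal $I_\mathfrak p$ consists of the matrices whose columns lie in a subspace $Z\subset\mathbb F_q^d$. By Nakayama's lemma, $Z$ is proper with probability $1-\kappa_\mathfrak p$. The law of $Z$ is $\mathrm{GL}_d(\mathbb F_q)$-invariant. Hence, conditionally on being proper, $Z$ misses a given nonzero vector with probability at least $\frac12$.

By (4), condition (8) therefore fails at $\mathfrak p$ with probability at least $(1-\kappa_\mathfrak p)/4\ge1/(4q)$. These events are independent and $\sum1/q=\infty$. So (8) has probability zero.

Essential freeness passes to finite convex combinations of the extreme measures. By (1), the KMS$_\beta$ states are therefore exactly the states $\nu\circ\mathcal E$, and $h(t)$ of them are extremal.

**The type.** The von Neumann algebra of $\nu\circ\mathcal E$ is the corner of $L^\infty(Y,\nu)\rtimes G$ defined by $1_\Omega$. The crossed product of an essentially free nonsingular action is a III$_1$ factor exactly when the Maharam extension is ergodic [T]. Since $\beta\neq0$, after rescaling $r$ this extension is
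$$g(z,r)=(gz,r+\log N(g))\quad\text{on }Y\times\mathbb R.$$

Pull a bounded invariant function back to $\hat A\times X\times\mathbb R$. It is invariant under translation by the dense subgroup $V$, so it does not depend on the first coordinate. By Proposition 7(c), it is constant. This proves part 2. ∎

**Remark.** These factors are injective when $A$ is commutative, since $G$ is then solvable. They are not injective when $H\cap R^*$ is nonamenable, as happens for $R=M_d(\mathbb Z)$ with $d\ge2$. Indeed, the unitaries $w_{(0,a)}$ with $a\in H\cap R^*$ lie in the centraliser of the state. They generate a copy of the group von Neumann algebra of $H\cap R^*$, which is the range of a normal conditional expectation.

## 6. Proof of parts 3 and 4

Let $Y_f=\{y+g\hat R:y\in\hat A,\ g\in J\}$, and put $N(y+g\hat R)=N(g)$. Since $V+g\hat R=\hat A$, the $G$-orbits in $Y_f$ are indexed by $H\backslash J/U$. The correspondence $g\hat R\mapsto R\cap g\hat R$, for $g\in J\cap\hat R$, identifies this set with $\mathrm{Cl}$.

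Let $O_\gamma$ be the intersection of the orbit indexed by $\gamma$ with $\Omega$. Its points correspond to the cosets in $R$ of the ideals in $\gamma$. Their stabilisers are conjugate to $G_\gamma$, and $N=1$ on them.

The groups $G_\gamma$ may be nonamenable, so we must decide which of the states (1) descend to the reduced algebra. For a finite set $B\subset\Omega\cap Y_f$, restriction of functions extends to a unital completely positive map
$$\operatorname{Res}_B:\mathcal T\to C_r^*(\mathcal G|_B).$$
It is obtained by compressing the regular representations at the points of $B$.

We construct sections of this map. For a finite set $F$ of primes, put
$$\Omega_F=\{y+I\in\Omega:I_\mathfrak p=R_\mathfrak p\text{ for all }\mathfrak p\in F\}.$$
These compact open sets decrease to the point $\hat R$, and they are invariant under its stabiliser $\hat R\rtimes U$. For $z=k\hat R\in\Omega$ with $k\in\hat A\rtimes J$, the set $\Omega_F(z)=k\Omega_F\subset\Omega$ is therefore well defined and depends equivariantly on $z$.

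For large $F$, the sets $\Omega_F(z)$ with $z\in B$ are disjoint. Then $(g,z)\mapsto1_{\{g\}\times\Omega_F(z)}$ defines a $*$-homomorphism
$$j_F:C_r^*(\mathcal G|_B)\to\mathcal T,\qquad\operatorname{Res}_B\circ j_F=\mathrm{id}.$$
It is bounded for the reduced norm because $C_r^*(\mathcal G|_B)$ is a finite sum of matrix algebras over the algebras $C^*_r(G_z)$, and $G_z$ acts on $\ell^2(G)$ by a multiple of its regular representation.

**The case $2<\beta<\infty$.** By Proposition 7(a), every measure $\nu$ is concentrated on $\bigcup_\gamma O_\gamma$. The $J$-conformal measure gives each point $g\hat R$ a positive mass proportional to $N(g)^{-t}$. Hence
$$\zeta_\gamma(t)=\sum_{I\in\gamma}[R:I]^{-t}<\infty.$$
Each $O_\gamma$ thus carries exactly one probability measure with the required scaling, namely $z\mapsto N(z)^{-\beta}/\zeta_\gamma(\beta-1)$.

By (1), a KMS$_\beta$ state of $C^*(\mathcal G)$ is given by weights $c_\gamma\ge0$ of sum one, together with tracial states $\tau_\gamma$ on $C^*(G_\gamma)$ for those $\gamma$ with $c_\gamma>0$. Write $\tau_z$ for the conjugate of $\tau_\gamma$ at $z\in O_\gamma$. If every $\tau_\gamma$ factors through $C_r^*(G_\gamma)$, then the state is
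$$\varphi=\sum_{\gamma}\frac{c_\gamma}{\zeta_\gamma(\beta-1)}\sum_{z\in O_\gamma}N(z)^{-\beta}\,\tau_z\circ\operatorname{Res}_{\{z\}},\tag{9}$$
which is defined on $\mathcal T$.

Conversely, suppose $\varphi$ is defined on $\mathcal T$, and take $B=\{z\}$ with $\nu(\{z\})>0$. As $F$ increases, (1) gives
$$\varphi(j_F(g))\to\nu(\{z\})\,\tau_z(g)\qquad(g\in G_z).$$
So $\tau_z$ is bounded for the reduced norm. Thus (9) is an affine bijection from the tracial states $\bigoplus_\gamma c_\gamma\tau_\gamma$ onto the KMS$_\beta$ states. It is continuous because the series converges uniformly. This proves part 3 for finite $\beta$.

**Ground states.** Consider elements $f\in C_c(\mathcal G)$ supported over a single $g\in G$. They span a dense subspace and satisfy $\sigma_u(f)=N(g)^{iu}f$. By the Cauchy–Schwarz inequality, $\varphi$ is a ground state exactly when $\varphi(f^*f)=0$ for all such $f$ with $N(g)<1$. Equivalently, $\varphi|_{C(\Omega)}$ is concentrated on
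$$B=\{z\in\Omega:N(g)\ge1\text{ for all }g\in G\text{ with }gz\in\Omega\}.$$

We first show that $B\subset Y_f$. Let $z=y+I(x)\in\Omega$ with $x\notin J$. There are elements $g\in J$ of arbitrarily large norm with $x\in g\hat R$:

- If some $x_\mathfrak p$ is not invertible in $A_\mathfrak p$, choose an idempotent $e\ne1$ with $ex_\mathfrak p=x_\mathfrak p$. Take $g=e+p^n(1-e)$ at $\mathfrak p$ and $g=1$ elsewhere, where $p$ is the residue characteristic.
- Otherwise $x_\mathfrak p\notin R_\mathfrak p^*$ for infinitely many $\mathfrak p$. Take $g=x$ on a large finite set of primes and $g=1$ elsewhere.

Write $g=ag_\gamma u$, where $a\in H$, $u\in U$, and $g_\gamma$ belongs to a fixed finite set of representatives in $J\cap\hat R$. Then $a^{-1}x\in\hat R$, and $N(a^{-1})<1$ when $N(g)$ is large. Choose $b\in V$ with $b+a^{-1}y\in\hat R$. Then $(b,a^{-1})z\in\Omega$, so $z\notin B$.

It follows that $B$ consists of the $k_\gamma N_\gamma$ points of least norm in each $O_\gamma$. In particular, $B$ is finite and
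$$C_r^*(\mathcal G|_B)\cong\bigoplus_\gamma M_{k_\gamma N_\gamma}(C_r^*(G_\gamma)).$$

For each state $\omega$ of this algebra, $\omega\circ\operatorname{Res}_B$ is a ground state. It determines $\omega$, because $\operatorname{Res}_B$ is onto.

Conversely, let $\varphi$ be a ground state, fix a large $F$, and let $f\in C_c(\mathcal G)$ be locally constant. The function $f'=f-j_F(\operatorname{Res}_Bf)$ is locally constant and vanishes on $\mathcal G|_B$. So $ef'e=0$ when $e$ is the indicator of a sufficiently small clopen neighbourhood of $B$. Since $\varphi(e)=1$, we get $\varphi(f')=0$. Hence $\varphi=(\varphi\circ j_F)\circ\operatorname{Res}_B$. This proves part 4.

**The case $\beta=\infty$.** As $\beta\to\infty$, the weights in (9) on each $O_\gamma$ concentrate uniformly on $O_\gamma\cap B$. So the state (9) converges in norm to
$$\Big(\bigoplus_\gamma c_\gamma\operatorname{tr}\otimes\tau_\gamma\Big)\circ\operatorname{Res}_B,$$
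uniformly in the parameters, where $\operatorname{tr}$ is the normalised matrix trace. The KMS$_\infty$ states therefore correspond exactly to the tracial states of $C_r^*(\mathcal G|_B)$, and hence to those of $\bigoplus_\gamma C^*_r(G_\gamma)$. This completes the proof of the theorem. ∎

## References

[B] C. Bruce, *Phase transitions on C\*-algebras from actions of congruence monoids on rings of algebraic integers*, Int. Math. Res. Not. (2021); arXiv:1902.03521.

[CDL] J. Cuntz, C. Deninger, M. Laca, *C\*-algebras of Toeplitz type associated with algebraic number fields*, Math. Ann. 355 (2013).

[GJ] S. Gelbart, H. Jacquet, *A relation between automorphic representations of GL(2) and GL(3)*, Ann. Sci. École Norm. Sup. 11 (1978).

[GLL] L. E. Gazdag, M. Laca, N. S. Larsen, *KMS states of quasi-free dynamics on C\*-algebras of product systems over right LCM monoids*, arXiv:2205.10786.

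[JL] H. Jacquet, R. P. Langlands, *Automorphic Forms on GL(2)*, Lecture Notes in Math. 114, Springer, 1970.

[Li] X. Li, *Nuclearity of semigroup C\*-algebras and the connection to amenability*, Adv. Math. 244 (2013).

[LLN1] M. Laca, N. S. Larsen, S. Neshveyev, *Phase transition in the Connes–Marcolli GL₂-system*, J. Noncommut. Geom. 1 (2007).

[LLN2] M. Laca, N. S. Larsen, S. Neshveyev, *Ground states of groupoid C\*-algebras, phase transitions and arithmetic subalgebras for Hecke algebras*, J. Geom. Phys. 136 (2019).

[LN] M. Laca, S. Neshveyev, *Type III₁ equilibrium states of the Toeplitz algebra of the affine semigroup over the natural numbers*, J. Funct. Anal. 261 (2011).

[LR] M. Laca, I. Raeburn, *Phase transition on the Toeplitz algebra of the affine semigroup over the natural numbers*, Adv. Math. 225 (2010); arXiv:0907.3760.

[LS] M. Laca, C. F. Sehnem, *Toeplitz algebras of semigroups*, arXiv:2101.06822.

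[LSc] M. Laca, T. Schulz, *Supercritical phase transition on the Toeplitz algebra of $\mathbb N^\times\ltimes\mathbb Z$*, arXiv:2503.03033.

[N1] S. Neshveyev, *KMS states on the C\*-algebras of non-principal groupoids*, J. Operator Theory 70 (2013); arXiv:1106.5912.

[N2] S. Neshveyev, *Von Neumann algebras arising from Bost–Connes type systems*, arXiv:0907.1456.

[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[Sh] Y. Shen, *The GLₙ-Connes–Marcolli systems*, arXiv:1609.08727.

[T] M. Takesaki, *Theory of Operator Algebras II, III*, Springer, 2003, Chapters XII–XIII.
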